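\documentclass[twocolumn,10pt,pra,a4paper]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Many-Particle Entanglement of Nearly Maximal Dimension by Path Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Path identity between two $N$-particle sources produces two-level entangled
states that can be controlled through undetected particles. We show that
sources emitting only $k$ particles, for any fixed $k\ge3$, produce exact
$N$-particle Greenberger-Horne-Zeilinger (GHZ) states with $N^{k-1-o(1)}$
levels. The exponent is optimal: no network of $k$-particle sources, whatever
its amplitudes, exceeds $\binom{N-1}{k-1}$ levels. The best previous
construction gives order $N^{2(k-2)/7}$ levels, so for three-particle sources
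the exponent rises from $2/7$ to $2$. All relative phases of the state, and its
amount of entanglement, can be set on the path of a single undetected particle.
For large $N$, one fixed network of three-particle sources produces every
superposition of Dicke states, selected by phase shifters on that path alone.
\end{abstract}

\maketitle

\emph{Introduction}.\textemdash When two sources emit a particle into the same
path, that particle carries no record of its origin. Zou, Wang, and Mandel used
this fact to induce single-photon interference \cite{ZWM}, and it has since
become a method of creating entanglement \cite{KHLZ,RMP}. Lahiri applied it to
two $N$-particle sources with $M$ aligned, undetected beams \cite{Lahiri}. The
other $N-M$ particles emerge in a two-level GHZ state, which beam splitters turn
into a one-parameter family of superpositions of Dicke states. The undetected
particles control both the phase and the amount of entanglement. Multiphoton
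interference controlled by an undetected photon has been observed \cite{Qian}.

That scheme has only two interfering alternatives, and each source must emit all
$N$ particles at once. It is natural to ask how many levels $d$ can be reached
when a source emits a fixed number $k$ of particles. Pair sources give only
$d=2$ for $N\ge6$. This follows from a theorem of Bogdanov when no amplitudes
cancel \cite{KGZ,Bogdanov}. For arbitrary amplitudes, Krenn \emph{et al.} proved
$d<N$, and they report a formal proof of $d\le2$ by Rajasekaran \cite{NoGo}. Gu,
Chen, and Krenn found larger dimensions with three-particle sources on six and
nine paths \cite{GCK}. Recently, Li and Liu showed that $d$ is unbounded for
every $k\ge3$ \cite{LiLiu}. For the rigid networks defined below, they proved
that the largest dimension satisfies
\begin{equation}\label{known}
c_kN^{2(k-2)/7}\le d\le c_k'\,N^{k-1}/\ln N
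\end{equation}
with positive constants $c_k,c_k'$. (The opposite regime, with $N/k$ fixed and
$k$ large, is treated in Ref.~\cite{PSZ}.)

In this paper we close the gap between the exponents in Eq.~(\ref{known}). We
construct networks with $d=N^{k-1-o(1)}$, and we show that cancellation of
amplitudes cannot raise the exponent. The networks retain the control through
undetected particles found in Ref.~\cite{Lahiri}.

We use the standard model of weak, mutually coherent sources of bosons
\cite{KGZ,GCK}. There are $N$ paths, with $k$ dividing $N$. A source is attached
to a set $e$ of $k$ paths and emits one particle into each, in an unnormalized
internal state $\ket{w_e}$. A \emph{cover} is a set of sources that feeds every
path exactly once, i.e., a perfect matching of the hypergraph of sources. To
lowest order in the emission amplitudes, the state with one particle per path is
\begin{equation}\label{model}
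\ket{\Psi}=\sum_{\text{covers }\mathcal C}\ \bigotimes_{e\in\mathcal C}\ket{w_e}.
\end{equation}
Following Ref.~\cite{LiLiu}, we call a network \emph{rigid} if its sources split
into $d$ disjoint covers and it has no other cover. We call these $d$ covers its
\emph{branches}. Let all sources have the same amplitude, and let those of branch
$i$ give their particles the internal state $\ket i$. Then $\ket\Psi$ is
proportional to the GHZ state $d^{-1/2}\sum_{i=1}^d\ket i^{\otimes N}$.

Two small cases show the mechanism of the construction and the obstacle that it
has to overcome.

\emph{Case I}.\textemdash Take three groups of $m\ge2$ paths, each numbered
$1,\dots,m$. For every $p$ and every $(s^1,s^2)\in\{0,1\}^2$, install a source
that feeds path $p$ of group 0 and the paths $p-s^1$ and $p-s^2$ (mod $m$) of
groups 1 and 2. A cover chooses shifts $s^r(p)$ for each $p$. The path numbers
that it uses in group $r$ must add up to $1+\dots+m$. Only $p=1$ can wrap around
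the ring, so
\begin{equation}
\sum_p s^r(p)=m\,s^r(1).
\end{equation}
The mean shift is therefore $0$ or $1$, and all the $s^r(p)$ must equal it. The
network is rigid with four branches (compare the cyclic extension in
Ref.~\cite{LiLiu}).

\emph{Case II}.\textemdash Allowing more shifts on a ring destroys rigidity,
because two neighbors can trade the shifts $(1,1)$ for $(0,2)$. Such trades are
impossible if the shifts are vectors on a sphere. Let each group therefore be an
$L\times L$ torus, with the shifts $(1,0)$ and $(0,1)$. This network is not rigid
either. Both shifts map an antidiagonal of the torus onto the same antidiagonal,
so each antidiagonal can choose its shift independently. The mean shift of such
a mixed cover lies strictly inside the circle.

What is needed is a way to force the \emph{mean} shift onto the sphere. As in
Case I, the mean is determined by the number of wraparounds. We will make a small
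fraction of the sources count the wraparounds and check the result.

\emph{General Scheme}.\textemdash Our main result is the following.

\begin{theorem}\label{main}
For every $k\ge3$ there is a constant $C_k$ such that, for every positive
multiple $N$ of $k$, there is a rigid network of $k$-particle sources on $N$
paths with
\begin{equation}\label{lower}
d\ge N^{k-1}\exp\big(-C_k\sqrt{\ln N\,\ln\ln N}\big)
\end{equation}
branches. The paths form $k$ groups of equal size, and each source feeds one path
of every group.
\end{theorem}

The use of lattice points on a sphere goes back to Behrend \cite{Behrend}. Li and
Liu also exclude mixed covers by translating paths and applying a convexity
argument to the sum of their coordinates \cite{LiLiu}. They translate in $k-2$
groups and use the other two to select the branch. Here we translate in $k-1$
groups. The new ingredient is a counting mechanism (Steps 3--5) that selects the
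branch within the translated groups themselves.

We prove the theorem in six steps. We may assume that $m=N/k$ is large, since a
single branch satisfies Eq.~(\ref{lower}) for the remaining values once $C_k$ is
large enough. The symbol $[X]$ is 1 if the statement $X$ holds and 0 otherwise.

\emph{Step 1: Shifts and boxes.} Put
\begin{align}
D&=\big\lceil\sqrt{\ln m/\ln\ln m}\,\big\rceil, &
L&=\big\lfloor m^{1/(D+3)}\big\rfloor,\nonumber\\
\sigma&=\lfloor L/(120kD)\rfloor, & \epsilon&=\sigma/L .
\end{align}
Since $\ln L\sim\sqrt{\ln m\,\ln\ln m}$, for large $m$ we have
\begin{equation}\label{large}
D\ge2,\quad L\ge k\,24^D,\quad L\ge\log_2m,\quad \sigma\ge1 .
\end{equation}
On $\{0,\dots,\sigma\}^D$, the function $|s|^2$ takes at most $D(\sigma+1)^2$
values. Let $R$ be its most frequent value, and let $S$ be the set of \emph{all}
$s\in\{0,\dots,\sigma\}^D$ with $|s|^2=R$. Using $L\ge m^{1/(D+3)}/2$, we get
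\begin{equation}\label{size}
|S|\ge\frac{(\sigma+1)^{D-2}}{D}\ge m^{1-5/(D+3)}(240kD)^{-D}.
\end{equation}
The branches will be indexed by $\mathbf s=(s^1,\dots,s^{k-1})\in S^{k-1}$. Thus
$d=|S|^{k-1}$, and Eq.~(\ref{size}) gives Eq.~(\ref{lower}).

We call the $m$ paths of group 0 \emph{anchors}. The paths of each group
$r=1,\dots,k-1$ are arranged as the points of disjoint $D$-dimensional boxes
with sides $L_j\in\{L,L+1\}$. To do so, write
\begin{equation}
m=cL^D+\sum_{a=0}^{D-1}c_aL^a(L+1)^{D-a},\quad 0\le c_a<L .
\end{equation}
Here $c_0,c_1,\dots$ are chosen in turn to make the remainder divisible by
$L,L^2,\dots$, which is possible because $L+1\equiv1\pmod L$. Since
$(1+1/L)^D<3$ and $3D\le L$, the number of \emph{standard} boxes (those with all
sides $L$) satisfies
\begin{equation}\label{avail}
c\ge m/L^D-L^2 .
\end{equation}

A point $v$ of a box has coordinates $y_j\in\{1,\dots,L_j\}$. For $s\in S$, let
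$v\ominus s$ be the point of the same box with coordinates
\begin{equation}\label{shift}
y_j-s_j+L_j\omega_j(v,s),\qquad \omega_j(v,s)=[s_j\ge y_j].
\end{equation}
This cyclic translation permutes each box. Put $J(v)=\{j:y_j\le\sigma\}$. We call
$v$ \emph{interior} if $J(v)$ is empty, and a \emph{boundary point} otherwise.
Only the coordinates in $J(v)$ can wrap around. A standard box has
\begin{equation}\label{interior}
I=(L-\sigma)^D\ge L^D/2
\end{equation}
interior points. The \emph{type} of a boundary point consists of $J(v)$ and the
sides $L_j$ with $j\in J(v)$. There are at most $3^D$ types.

\emph{Step 2: The sources.} For every $\mathbf s$ and $r$ we will choose a
bijection $b_{r,\mathbf s}$ from the anchors to group $r$, with two properties.
First, the coordinate vector $y_r(p)$ of $b_{r,\mathbf s}(p)$ does not depend on
$\mathbf s$; only the box may change. Second, if $b_{r,\mathbf s}(p)$ is a
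boundary point, the box does not change either. For each anchor $p$ and each
$\mathbf s$, we install a source on the paths
\begin{equation}\label{source}
e(p,\mathbf s)=\{p\}\cup\{b_{r,\mathbf s}(p)\ominus s^r:\ 1\le r\le k-1\}.
\end{equation}
These sets are distinct because $\sigma<L$. The sources with a given $\mathbf s$
form a cover, which is the branch $\mathbf s$.

An arbitrary cover contains one source at each anchor, so it is described by a
function $\mathbf s(p)$. We must show that this function is constant. Fix $r$,
and abbreviate $s^r(p)$ to $s(p)$. Let $\kappa(p,s)$ be the vector with
components $L_j\omega_j$ in Eq.~(\ref{shift}) for the point $b_{r,\mathbf s}(p)$.
By the two properties, it depends only on $p$ and $s=s^r$. The cover uses every
point of group $r$ once, and the coordinate vectors of these points add up to
$\sum_py_r(p)$. Hence
\begin{equation}\label{sumrule}
\sum_p s(p)=\sum_p\kappa(p,s(p)).
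\end{equation}
We will arrange that, for every cover and every $r$, there is a $u\in S$ with
\begin{equation}\label{goal}
\sum_p\kappa(p,s(p))=\sum_p\kappa(p,u).
\end{equation}
This suffices. Applying Eq.~(\ref{sumrule}) to a branch with $s^r=u$ shows that
the right side of Eq.~(\ref{goal}) is $mu$. So $\sum_ps(p)=mu$, and
\begin{equation}\label{convex}
\sum_p|s(p)-u|^2=2mR-2m|u|^2=0 .
\end{equation}
Thus $s^r(p)$ is constant for each $r$, and the cover is a branch.

\emph{Step 3: Junctions.} We call a pair $(p,r)$ the \emph{port} of anchor $p$
in group $r$. The port is \emph{fixed} if $b_{r,\mathbf s}(p)$ does not depend on
$\mathbf s$. A \emph{junction} is a set of $q$ ports in one group, each of which
shows a label that depends on $\mathbf s$. We require the multiset of the $q$
labels to be independent of $\mathbf s$. A \emph{bank} is a family of junctions
in one group with the same multiset.

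A bank of $g$ junctions is realized as follows. Reserve $\lceil g/I\rceil$ stacks
of $q$ standard boxes for it, and mark the boxes of each stack with the $q$
labels of the multiset. Give each junction its own pair consisting of a stack and
an interior coordinate vector $y$. For each $\mathbf s$, let $b_{r,\mathbf s}$
send the ports of the junction bijectively to the $q$ copies of $y$ in that
stack, each port going to a box marked with its label. Different banks use
different boxes. All ports outside junctions will be fixed, and will occupy the
points not used by junctions. Both properties in Step 2 then hold.

In a cover, a port of $p$ shows the label that belongs to $\mathbf s(p)$.
Translation does not change the box, every box is filled exactly, and a fixed
port always feeds the same box. Counting the points in the boxes with a given
mark therefore gives a conservation law:
\begin{quote}
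\emph{In every cover, each label is shown by as many ports of a bank as it is in
a branch.}
\end{quote}
The law constrains only the totals over a bank, not its individual junctions.

We say that an anchor \emph{carries} a bit $z(\mathbf s)$ if the labels of its
ports are functions of that bit. In a cover the bit has the value
$z(\mathbf s(p))$, which is the same at all ports of $p$. An anchor can therefore
pass a value from a junction in one group to a junction in another. We need four
kinds of junction.

(i) A \emph{copier} has ports $l=0,\dots,q-1$, with $q\ge2$, which all carry the
same bit $z$. Port $l$ shows $l+z\bmod q$. (This is the truth-setting cycle
familiar from three-dimensional matching \cite{GJ}.) Consider a bank of $g$
copiers in a cover, and let $Z_l$ be the number of its ports numbered $l$ whose
bit is 1. Label $l$ is shown $g-Z_l+Z_{l-1}$ times, and this must equal $g$.
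Hence all the $Z_l$ are equal.

(ii) A \emph{decoder} has a value port, which shows an element $a(\mathbf s)$ of
a finite set $A$. For each $a\in A$ it has one more port, carrying
$[a(\mathbf s)=a]$. This port shows an extra symbol $*$ if its bit is 1, and
shows $a$ otherwise. The multiset is $A\cup\{*\}$. In a bank of decoders,
conservation of label $a$ says that the number of value ports showing $a$ equals
the number of $a$-ports whose bit is 1.

(iii) A \emph{threshold junction} has a value port, which shows an integer
$x(\mathbf s)\in\{0,\dots,\sigma\}$. Its other ports $t=1,\dots,\sigma$ carry
$[x(\mathbf s)\ge t]$, and port $t$ shows $t$ minus its bit. The multiset is
$\{0,\dots,\sigma\}$. Such a junction is always a bank by itself. Suppose that
its value port shows $x$ in a cover. Since no label can repeat, the ports
$t=x,x-1,\dots,1$ are successively forced to show $t-1$, and the ports
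$t=x+1,\dots,\sigma$ are forced to show $t$. Port $t$ therefore has the bit
$[x\ge t]$.

(iv) A \emph{counter} has ports that show 0 or 1, with a sum independent of
$\mathbf s$. In a bank of counters, the total number of ones is conserved.

\emph{Step 4: Wiring.} For each $r$, choose a second group
$r'\in\{1,\dots,k-1\}\setminus\{r\}$. This is where $k\ge3$ is needed. The
following system uses ports in groups $r$ and $r'$, and its labels depend only on
$s=s^r$. Systems for different $r$ use different anchors and different banks.

(a) For each $j=1,\dots,D$, take a threshold junction with value $s_j$. Its
anchor carrying $[s_j\ge t]$ is also the input of a binary tree of copiers, the
\emph{tree} $(j,t)$. The tree has $H$ levels, where $H$ is the least integer with
$2^H\ge2m/L$. Level $h$ is one bank of $2^{h-1}$ three-port copiers, each with
one input anchor and two output anchors. For $h<H$, each output of level $h$ is
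the input of one copier of level $h+1$. Level $h$ lies in group $r$ if $H-h$ is
even, and in group $r'$ otherwise. The threshold junction counts as level 0. The
$2^H$ outputs of level $H$, the \emph{leaves}, carry $[s_j\ge t]$ and still have
a free port in group $r'$.

(b) One counter in group $r'$, a bank by itself, takes $2t-1$ leaves from every
tree $(j,t)$. They show their bits, whose sum is
\begin{equation}\label{norm}
\sum_{j,t}(2t-1)[s_j\ge t]=|s|^2=R .
\end{equation}

(c) For every boundary point $v$ of group $r$, with coordinates $y$ and
$J=J(v)$, take a new anchor, the \emph{reporter} of $v$. Its port in group $r$ is
fixed at $v$. Its port in group $r'$ is the value port of a decoder, and shows
the wraparound pattern
\[
\omega(v,s)=(\omega_j(v,s))_{j\in J}\in\{0,1\}^J .
\]
For each $a\ne0$ in $\{0,1\}^J$, the decoder's anchor carrying $[\omega(v,s)=a]$
is the input of a copier in group $r$. This copier has one output anchor
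$(v,a,j)$ for each $j$ with $a_j=1$.

Finally, for each $j\in J$, a counter in group $r'$ takes all the anchors
$(v,a,j)$ with $a_j=1$ and one leaf of the tree $(j,y_j)$. The former show their
bits, and the leaf shows one minus its bit. The sum is independent of $s$:
\begin{equation}\label{compare}
\sum_{a:\,a_j=1}[\omega(v,s)=a]+\big(1-[s_j\ge y_j]\big)=1 .
\end{equation}
For each type of $v$, the decoders form one bank, the copiers with a given $a$
form one bank, and the counters with a given $j$ form one bank.

No leaf is used twice. There are enough leaves, because tree $(j,t)$ must supply
at most $m/L$ of them to (c) and at most $2\sigma\le m/L$ to (b).

Every boundary point is now assigned to its reporter. In each group, the
remaining ports and the remaining points are equal in number, and these points
are all interior. We match them arbitrarily and keep these ports fixed.

\emph{Step 5: The check.} Take any cover and any $r$. Let $u_j$ be the value
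shown by the value port of the $j$th threshold junction. By (iii), the input of
tree $(j,t)$ has the bit $[u_j\ge t]$. By (i), if all inputs of a level have the
same bit, then all its outputs have that bit. So every leaf of the tree has the
bit $[u_j\ge t]$. The counter (b) then gives $|u|^2=R$, that is, $u\in S$.

Now fix a type $\tau$ and an index $j$ in its set $J$. Let $p_v$ be the reporter
of $v$, and let $\nu_a$ be the number of points $v$ of type $\tau$ with
$\omega(v,s(p_v))=a$. By (ii) and then (i), for each $a$ with $a_j=1$, exactly
$\nu_a$ of the anchors $(v,a,j)$ with $v$ of type $\tau$ have the bit 1. By (iv)
and Eq.~(\ref{compare}), $\sum_{a:\,a_j=1}\nu_a$ equals the number of leaves with
bit 1 in that bank of counters. This says
\begin{equation}
\sum_{v\text{ of type }\tau}\omega_j(v,s(p_v))
=\sum_{v\text{ of type }\tau}\omega_j(v,u).
\end{equation}
Multiply by $L_j$, which is determined by $\tau$, and sum over all types whose
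set contains $j$. Anchors that are not reporters of group $r$ have $\kappa=0$, so
we obtain the $j$th component of Eq.~(\ref{goal}).

\emph{Step 6: The wiring fits.} It remains to show that there are enough anchors
and enough standard boxes. For a boundary point with $|J|=\ell\ge1$, the
junctions in (c) have
\[
(2^\ell+1)+(\ell2^{\ell-1}+2^\ell-1)+\ell(2^{\ell-1}+1)\le8^\ell
\]
ports. At most $\epsilon^{|J|}m$ points of a group have $J(v)=J$. Since
$8D\epsilon\le1$, part (c) uses at most
\[
\big((1+8\epsilon)^D-1\big)m\le16D\epsilon m
\]
junction ports. The trees use at most $3D\sigma2^H\le12D\epsilon m$. The
threshold junctions and the counter (b) use
$D(\sigma+1)+D\sigma^2\le3D\sigma^2\le2D\epsilon m$. The total over all $r$ is at
most $30kD\epsilon m\le m/4$. Every anchor in the wiring has a junction port, so
there are enough anchors.

A bank needs $q\lceil g/I\rceil\le q+qg/I$ boxes. By Eq.~(\ref{interior}), the
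terms $qg/I$ add up to at most $m/(2L^D)$. By Eq.~(\ref{large}) and
$H\le\log_2m\le L$, the sum of $q$ over all banks is at most
\[
k\big(3^D8^D+3D\sigma H+3D\sigma^2\big)\le L+L^2/20\le L^2 .
\]
At most $m/(2L^D)+L^2$ standard boxes are therefore needed in any group. Since
$m/L^D\ge L^3\ge4L^2$, Eq.~(\ref{avail}) provides them. This completes the proof
of Theorem~\ref{main}.\hfill$\square$

We now add the undetected particles. Arrange the sources in $d$ consecutive
layers, one for each branch, so that every path passes through one source per
layer. Leave $M$ paths undetected, where $1\le M\le k-1$, choosing them in
different groups other than group 0. On these paths all sources emit into the
same internal mode. Suppose that ideal number-resolving detectors find exactly
one particle in each of the other $n=N-M$ paths. Group 0 then shows that exactly
$m$ emissions occurred. Every group has received $m$ particles, so each
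undetected path has received exactly one. Equation~(\ref{model}) thus applies
without any measurement on those paths.

Place a phase shifter $\alpha_l$ after each layer $l$ on one undetected path.
Branch $i$ acquires the phase $\theta_i=\sum_{l\ge i}\alpha_l$, and the
$\theta_i$ can be chosen freely. The undetected particles factor out and leave
\begin{equation}\label{out}
\ket\psi=\frac1{\sqrt d}\sum_{i=1}^de^{\ii\theta_i}\ket i^{\otimes n}.
\end{equation}
\emph{One undetected particle therefore sets all $d-1$ relative phases.} In
particular, it can switch the output among $d$ mutually orthogonal GHZ states.

\emph{Upper Limit on the Dimension}.\textemdash The upper bound in
Eq.~(\ref{known}) concerns rigid networks only. In general, unwanted covers can
cancel, and the states $\ket{w_e}$ can be entangled. The following bound allows
both. Its proof is the dimension count behind the partition rank and geometric
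rank of diagonal tensors \cite{Naslund,KMZ}. For $k=2$ and $M=0$ it gives the
bound $d<N$ of Ref.~\cite{NoGo}.

\begin{theorem}\label{upper}
Take any nonzero state of the form (\ref{model}) and trace out $M\ge0$ particles,
leaving $n=N-M>k$. Suppose that some remaining path lies in fewer than $d$ sets
$e$ with $\ket{w_e}\neq0$. Then the fidelity of the normalized output with the
state (\ref{out}) is at most $1-d^{-n}$. In particular, this holds whenever
$d>\binom{N-1}{k-1}$.
\end{theorem}

\begin{proof}
Projecting the traced particles onto a product basis expresses the output as a
mixture of pure states of the form (\ref{model}), with no new sets $e$. It
suffices to treat one of them. Let $v$ be the path in the statement. Sorting the
covers by their source at $v$ gives
\[
\ket\Psi=\sum_{e\ni v}\ket{w_e}\otimes\ket{\Psi_e},
\]
where $\ket{\Psi_e}$ is a vector of $n_e\ge n-k\ge1$ remaining particles.

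For $x\in\mathbb C^d$, put $\bra x=\sum_ix_i\bra i$. Each
$\bra x^{\otimes n_e}\ket{\Psi_e}$ is zero or a homogeneous polynomial in $x$ of
positive degree. Fewer than $d$ such polynomials in $d$ complex variables always
have a common nontrivial zero, which we normalize to $|x|=1$. Then $\ket\Psi$ is
orthogonal to $\ket x^{\otimes(n-1)}\otimes\ket i_v$ for every $i$. Choose $i$
with $|x_i|^2\ge1/d$. The squared overlap of this unit vector with the state
(\ref{out}) is $|x_i|^{2(n-1)}/d\ge d^{-n}$, which proves the claim.
\end{proof}

Let $d_k(N)$ be the largest GHZ dimension obtainable from $k$-particle sources on
$N>k$ paths. Theorems~\ref{main} and \ref{upper} give
\begin{equation}\label{exponent}
\lim_{N\to\infty,\;k|N}\frac{\ln d_k(N)}{\ln N}=k-1\qquad(k\ge3).
\end{equation}
The limit is the same if we admit only rigid networks, or if we admit arbitrary
amplitudes and limits of fidelity tending to 1. For three-particle sources,
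$d$ levels require $d^{1/2+o(1)}$ particles and $d^{3/2+o(1)}$ sources. The
construction of Ref.~\cite{LiLiu} uses $O(d^{7/2})$ and $O(d^{9/2})$,
respectively.

\emph{Case III: Superpositions of Dicke States}.\textemdash Rigidity depends only
on the paths, and it survives the deletion of branches. We may therefore let each
branch emit any product state into the detected paths. Every sum of at most $d$
product states can be generated in this way.

Take $k=3$, and let $N$ be large enough that Eq.~(\ref{lower}) gives
$d\ge2(n+1)$. Keep $2(n+1)$ branches, and assign two of them to each of the
states
\begin{equation}
\ket{\varphi_l}=\Big(\frac{\ket0+\zeta^l\ket1}{\sqrt2}\Big)^{\otimes n},
\qquad l=0,\dots,n,
\end{equation}
where $\zeta=e^{2\pi\ii/(n+1)}$. The output is proportional to
\begin{equation}\label{dicke}
\sum_{l=0}^n\big(e^{\ii\theta_l}+e^{\ii\theta_l'}\big)\ket{\varphi_l}.
\end{equation}
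Each coefficient can independently take any complex value of modulus at most 2.
The Dicke state with $\nu$ excitations is proportional to
$\sum_l\zeta^{-l\nu}\ket{\varphi_l}$. Hence \emph{one fixed network of
three-particle sources produces every superposition of Dicke states, selected by
phase shifters on one undetected path.} Any rigid network controlled in this way
needs at least $n+1$ branches, so growth as $N^{2/7}$ would not suffice.

More generally, the symmetric subspace of $n$ particles with $k-1$ levels is
spanned by product states and has dimension $O(n^{k-2})$. For large $N$,
$k$-particle sources therefore reach all of it in the same way.

\emph{Controlling the Amount of Entanglement}.\textemdash We return to the state
(\ref{out}) and apply the attenuator argument of Ref.~\cite{Lahiri} to $d$
branches. Insert an attenuator of amplitude transmission $T_l$ between layers $l$
and $l+1$ of the undetected path. Apart from phases, the particle from layer $i$
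ends in the state
\[
\ket{\chi_i}=T_i\ket{\chi_{i+1}}+\sqrt{1-T_i^2}\,\ket{\text{lost}_i},
\]
where the loss mode is orthogonal to every $\ket{\chi_j}$ with $j>i$. Tracing
this particle out gives
\begin{equation}\label{rho}
\widehat\rho=\frac1d\sum_{i,j}e^{\ii(\theta_i-\theta_j)}\,\mathcal V_{ij}\,
\big(\ket i\bra j\big)^{\otimes n},
\end{equation}
with $\mathcal V_{ii}=1$ and
$\mathcal V_{ij}=\mathcal V_{ji}=T_iT_{i+1}\cdots T_{j-1}$ for $i<j$.

If every detected particle is projected onto $(\ket i+\ket j)/\sqrt2$, the
coincidence rate is proportional to $1+\mathcal V_{ij}\cos(\theta_i-\theta_j)$.
So $\mathcal V_{ij}$ is the visibility of an $n$-particle interference pattern.
Let $\mathcal V$ be its average over all pairs $i\ne j$.

The entanglement follows from the standard calculation for states of the form
(\ref{rho}) \cite{Khasin}. Across any bipartition of the particles, the nonzero
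part of the partial transpose $\widehat\rho^{\,\Gamma}$ consists of $d$ diagonal
entries $1/d$ and one $2\times2$ block for each pair $i<j$. That block has
eigenvalues $\pm\mathcal V_{ij}/d$. The normalized negativity \cite{VW} is thus
\begin{equation}\label{neg}
\frac{\|\widehat\rho^{\,\Gamma}\|_1-1}{d-1}=\mathcal V .
\end{equation}
The attenuators tune it continuously from 0 to 1 without touching the entangled
particles.

\emph{Fidelity}.\textemdash Equation~(\ref{rho}) also describes unintended loss
on the undetected path. The fidelity with the ideal state (\ref{out}) is
\begin{equation}\label{fid}
\mathcal F=\frac{1+(d-1)\mathcal V}{d}.
\end{equation}
A state that is a product across some bipartition has fidelity at most $1/d$ with
the state (\ref{out}), and so does any mixture of such states. The output is
therefore genuinely multipartite entangled whenever $\mathcal V>0$. For $n=d=2$,
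Eqs.~(\ref{neg}) and (\ref{fid}) reduce to the relations between entanglement,
fidelity, and visibility in Ref.~\cite{Lahiri}.

\emph{Conclusions}.\textemdash We have determined the exponent with which the GHZ
dimension obtainable by path identity grows with the number of particles. It is
$k-1$ for sources of every fixed order $k\ge3$, and it is attained without
destructive interference between covers. A single undetected particle controls
the phases and the entanglement of the resulting states.

The result is asymptotic. Our constants are large, and the construction is not
competitive at the particle numbers of present experiments. We have assumed ideal
detection and worked to lowest order in the emission amplitudes, where the event
rate falls exponentially with $N$.

A subpolynomial gap remains between Theorems~\ref{main} and \ref{upper}. For
rigid networks some loss relative to $N^{k-1}$ is unavoidable, by
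Eq.~(\ref{known}). Its exact size is open, as is the question of whether
destructive interference can remove it.

\end{document}
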